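\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ar}{\rightarrow}
\newcommand{\opn}{\operatorname}
\newcommand{\ul}{\underline}
\newcommand{\mf}{\mathfrak}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RD}{\operatorname{Tr}^{\mathrm{RD}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gd}{\mathrm{R}\underline{\Gamma}_{\mathrm{disc}}}

\title{The Residue Complex and Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
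\subjclass[2020]{Primary: 14F08; Secondary: 14B15, 14B20}

\begin{document}

\begin{abstract}
Let $X$ be a scheme of finite type over a regular noetherian scheme $S$.
Yekutieli used smooth formal embeddings to put a canonical coboundary
operator on the graded sheaf $\K_X$ supplied by I-C.\ Huang's local
theory. He showed that the resulting complex is isomorphic to
Grothendieck's residue complex, compatibly with all traces.

We give a short proof of these results. The operator is well defined
because the trace of a closed immersion writes on the left of a
generalized fraction, while the coboundary writes on the right.
Partial fractions show that the kernel of the trace for
$\PP^1_Y \ar Y$ is the subcomplex generated by the summands at the
generic points of the fibers. Both the trace theorem for finite
morphisms and the comparison with Grothendieck's complex follow from
this description of the kernel.
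\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A construction that starts by embedding a singular scheme in a smooth
one leaves two things to be checked: that the embedding does not matter,
and that the outcome is the intended object. For the residue complex,
these two checks make up nearly all of the work.

Let $S$ be a regular noetherian scheme and $\pi : X \ar S$ a morphism of
finite type. Huang's theory \cite{Hg1} attaches to each $x \in X$ an
injective hull $\K_X(x)$ of $k(x)$, and to each $S$-morphism $f$ a trace
$\Tr_f$ between the graded sheaves $\K_X = \bigoplus_x \K_X(x)$. It
does not provide a coboundary operator. A \emph{smooth formal embedding}
of an open set $U \subset X$ is a closed $S$-immersion
$U \subset \mf{U}$, bijective on points, into a noetherian formal scheme
that is formally smooth over $S$. Any such embedding places $\K_U$
inside a Cousin complex.

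The main result of Yekutieli's paper \cite{Ye} is that the operators so
obtained glue to a residual complex on $X$, that finite traces commute
with them, and that this complex is canonically isomorphic to the
complex $\pi^{\triangle} \K_S = \EE \pi^{!} \OO_S$ of \cite{RD},
compatibly with the traces of all morphisms. These are Theorems 6.2, 7.6
and 8.10 of \cite{Ye}. We prove them here as Theorems \ref{thm:main},
\ref{thm:finite} and \ref{thm:compare}.

The proof in \cite{Ye} develops products of formal embeddings and a
theory of dualizing complexes on formal schemes. It treats finite
morphisms by comparing global and local Tate residues. It then computes
the trace of \cite{RD} by passing to a flat cover on which the relevant
points lie on sections. Other explicit constructions, in greater
generality, are due to Huang \cite{Hg2}, \cite{Hg3} and to Lipman, Nayak
and Sastry \cite{LNS}, \cite{Sa}. In \cite{Sa} the main step toward the
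trace theorem is the case of $\PP^d$, which uses a filtration of the
Cousin complex and a residue theorem for projective space. A different
approach, through rigid dualizing complexes, is that of \cite{YZ}.

Our proof rests on two observations. First, any two affine smooth formal
embeddings of $U$ are \emph{closed} in a third one. So only closed
immersions have to be compared, and for these the comparison is one
line, formula (\ref{eq:line}). Second, for $f : \PP^1_Y \ar Y$ with $Y$
smooth over $S$, one has
\[ \opn{Ker} \Tr_f = F + \delta F , \]
where $F$ is the sum of the summands at the generic points of the
fibers. This can be checked one fiber at a time by partial fractions.
The right side is a subcomplex because $\delta^2 = 0$, so the components
of $\delta$ that move between fibers never have to be computed. It
follows that $\Tr_f$ is a homomorphism of complexes. It also follows
that the trace of \cite{RD} factors through Huang's, so no formula for
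the former is needed. We use no duality on formal schemes, no flat
covers and no cohomology of projective space.

As in \cite{Ye}, Huang's local theory is taken as given, since it
defines the objects in question. It is recalled in Theorem
\ref{thm:huang}. The general properties of $\pi^{\triangle}$, among them
its residue theorem, enter only in Section \ref{sec:compare}, where they
are listed. No result of \cite{Ye} is assumed.

Several ingredients are borrowed. The description of Cousin complexes by
generalized fractions is found in \cite{Ke} and \cite{RSZ}, and it is
the basis of Huang's construction in \cite{Hg2}. Nothing in Section
\ref{sec:cousin} is new, nor is the formula in Lemma \ref{lem:closed}.
The calculation on a single fiber is the classical one showing that the
residues of a rational differential add up to zero, and our use of the
point at infinity recalls the construction of norms in Milnor $K$-theory
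\cite{BT}. The idea of rigidifying an isomorphism by the trace to $S$
comes from the uniqueness argument in \cite[Theorem 8.10]{Ye}.

\tableofcontents

\section{Cousin Complexes and Generalized Fractions} \label{sec:cousin}

In this section $A$ is a regular noetherian ring and $\omega$ is an
invertible $A$-module. The Cousin complex $C = C(\omega)$ is an
injective resolution of $\omega$, compatible with localization, with
terms
\[ C^m = \bigoplus_{\opn{ht} \mf{p} = m} C(\mf{p}), \qquad
C(\mf{p}) = \HH^m_{\mf{p}}(\omega_{\mf{p}}) \]
(\cite[Chapter IV]{RD}). We denote the components of its coboundary by
$\delta_{\mf{p}\mf{q}}$. They vanish unless $\mf{p} \subset \mf{q}$.

If $\ul{a} = (a_1, \ldots, a_m)$ is a system of parameters of
$A_{\mf{p}}$, then
$C(\mf{p}) = \varinjlim_k \omega_{\mf{p}} /
(a_1^k, \ldots, a_m^k) \omega_{\mf{p}}$.
The \emph{generalized fraction} $[\eta; \ul{a}]_{\mf{p}}$ is the class
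of $\eta \in \omega_{\mf{p}}$ at the stage $k = 1$. We use three
standard rules.
\begin{itemize}
\item The map $\eta \mapsto [\eta; \ul{a}]$ identifies
$\omega_{\mf{p}} / (\ul{a}) \omega_{\mf{p}}$ with the submodule of
$C(\mf{p})$ killed by $\ul{a}$.
\item If $\ul{a}' = M \ul{a}$ is another system of parameters, with $M$
a matrix, then $[\eta; \ul{a}] = [\det(M) \eta; \ul{a}']$.
\item Completing $A_{\mf{p}}$ changes neither $C(\mf{p})$ nor the
fractions.
\end{itemize}

\begin{lem} \label{lem:fraction}
Let $\mf{q}$ be a prime of height $m + 1$.
\begin{enumerate}
\item If $(\ul{a}, b)$ is a system of parameters of $A_{\mf{q}}$ and
$\eta \in \omega_{\mf{q}}$, then
\[ \sum_{\mf{p}} \delta_{\mf{p}\mf{q}} [\eta / b; \ul{a}]_{\mf{p}}
= [\eta; \ul{a}, b]_{\mf{q}} , \]
where $\mf{p}$ runs over the minimal primes of
$(\ul{a}) \subset A_{\mf{q}}$.
\item Let $\mf{p} \subset \mf{q}$ have height $m$, and let
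$\alpha \in C(\mf{p})$. Then $\ul{a}, b, \eta$ can be chosen so that
$\alpha = [\eta / b; \ul{a}]_{\mf{p}}$ and
$\eta \in (\ul{a}) \omega_{\mf{p}'}$ for every other minimal prime
$\mf{p}'$ of $(\ul{a})$. In that case
$\delta_{\mf{p}\mf{q}} \alpha = [\eta; \ul{a}, b]_{\mf{q}}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $A = A_{\mf{q}}$.

1. The complex $\Gamma_{(\ul{a})} C$ has two terms. Since $\ul{a}$ is a
regular sequence, its only cohomology is
$N = \HH^m_{(\ul{a})}(\omega)
= \varinjlim \omega / (a_1^k, \ldots, a_m^k) \omega$. Thus
\[ 0 \ar N \ar \bigoplus_{\mf{p}} C(\mf{p}) \xrightarrow{\delta}
C(\mf{q}) \ar 0 \]
is exact. The element $b$ acts bijectively on the middle term and
locally nilpotently on the last. So $\delta$ is the projection
\[ N[1/b] \ar N[1/b] / N =
\varinjlim \omega / (a_1^k, \ldots, a_m^k, b^k) \omega . \]
This is the usual inductive identification of $C(\mf{q})$ with the
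direct limit, and we take it as our sign convention for fractions. It
sends the class of $\eta / b$ to $[\eta; \ul{a}, b]$.

2. Choose $m$ elements of $\mf{p}$ generating an ideal of height $m$,
and raise them to powers that kill $\alpha$. Call the result $\ul{a}$,
and extend it to a system of parameters $(\ul{a}, b)$. The ring
$(A / (\ul{a}))[1/b]$ is artinian, so $(\omega / (\ul{a}) \omega)[1/b]$
is the product of its localizations at the minimal primes of $(\ul{a})$.
Write the element $(\alpha, 0, \ldots, 0)$ of this product as
$\eta / b^k$ with $k \geq 1$, and replace $b$ by $b^k$.
\end{proof}

On a formal scheme, $\ul{\Gamma}_{\mathrm{disc}}$ denotes the subsheaf
of sections locally killed by an ideal of definition, and $\EE$ is the
Cousin functor of \cite[IV.3]{RD}. The next lemma turns the Cousin
complexes used in \cite{Ye} into ordinary ones.

\begin{lem} \label{lem:disc}
Let $I \subset A$ be an ideal, and let $g : \mf{U} \ar \opn{Spec} A$ be
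the completion along $V(I)$. Then $\EE \Gd g^* \omega$, formed with
respect to height, is the complex of sheaves on $V(I)$ associated to
$\Gamma_I C = \bigoplus_{\mf{p} \supset I} C(\mf{p})$.
\end{lem}

\begin{proof}
The functor $\Gd$ is given by tensoring with the stable Koszul complex
$\mathbf{K}_{\infty}$ on generators of $I$ (\cite[Lemma 3.1.1]{AJL}),
and so is $\mathrm{R} \Gamma_I$. Since $g$ is flat,
\[ \Gd g^* \omega \cong g^* (\mathbf{K}_{\infty} \otimes \omega)
\cong g^* \Gamma_I C . \]
On $I$-torsion modules, $g^*$ is restriction to $V(I)$. The right side
is therefore a Cousin complex, and $\EE$ leaves it unchanged.
\end{proof}

\section{Construction of the Complex $\K_X$} \label{sec:construct}

From now on $S$ is a regular noetherian scheme. All other ordinary
schemes on which we form $\K$ are of finite type over $S$, and all
morphisms are over $S$.

We begin with the local input. Let $L$ be a complete regular local ring.
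By a \emph{local $L$-algebra} we mean a complete noetherian local ring
$A$, with a local homomorphism $\phi : L \ar A$ whose residue field
extension is finitely generated. Put
$\K(A) := \phi_{\#} \HH^{\dim L}_{\mf{m}_L}(L)$, where $\phi_{\#}$ is
Huang's functor. If $A$ is formally smooth over $L$ for the adic
topologies, then $A$ is regular
(\cite[$0_{\mathrm{IV}}$, 19.7.1 and 22.5.8]{EGA}) and
$\widehat{\Omega}^1_{A/L}$ is free of finite rank. We write $\omega_A$
for its top exterior power.

\begin{thm}[Huang] \label{thm:huang}
\leavevmode
\begin{enumerate}
\item $\K(A)$ is an injective hull of the residue field of $A$. A
residually finite homomorphism $A \ar B$ of local $L$-algebras has an
$A$-linear trace $\Tr : \K(B) \ar \K(A)$. Traces are functorial, and
they induce isomorphisms
$\K(B) \cong \opn{Hom}^{\mathrm{cont}}_A(B, \K(A))$.
\item If $A$ is formally smooth, there is a canonical isomorphism
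\[ \theta_A : \K(A) \cong \HH^{\dim A}_{\mf{m}_A}(\omega_A) . \]
\item Let $A$ be formally smooth, let $q \in A[t]$ be monic of degree
$e$ and irreducible modulo $\mf{m}_A$, and let $B$ be the completion of
$A[t]$ at $(\mf{m}_A, q)$. Let $\eta \in \omega_A$, and let $\ul{a}$ be
a system of parameters of $A$. For $i \geq 1$ and $0 \leq j < e$,
\[ \Tr\, [t^j \dd t \wedge \eta; q^i, \ul{a}] =
\begin{cases}
[\eta; \ul{a}] & \text{if } (i, j) = (1, e - 1), \\
0 & \text{otherwise.}
\end{cases} \]
\end{enumerate}
\end{thm}

These are \cite[Proposition 2.6, Corollary 3.10, Theorem 6.12 and
Chapter 7]{Hg1}, applied to the module $\HH^{\dim L}_{\mf{m}_L}(L)$.
Part 3 is the description of the trace as a Tate residue, read through
Huang's composition isomorphism for $L \ar A \ar B$, which multiplies
forms and concatenates denominators.

\begin{rem} \label{rem:signs}
The theorem to be proved presupposes sign conventions, which \cite{Ye}
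leaves implicit (see \cite{LNS} for a thorough account of such signs).
A change in the conventions for ordering forms and denominators, for
connecting maps or for shifts affects part 3 by a sign that depends only
on $\dim L$, the residual transcendence degree of $A$, and $\dim A$.
Passing from $A$ to $B$ keeps the first two numbers and raises the third
by one. Any such sign is therefore removed by multiplying the $\theta_A$
by signs, chosen recursively in $\dim A$ and starting from $+1$ when
$\dim A = \dim L$. We use this normalization throughout. We also
identify $\EE(\mathcal{M}[n])$ with $\EE \mathcal{M}$ renumbered, with no
sign in the coboundary.
\end{rem}

\begin{dfn}
For $x \in X$ with image $s \in S$, take $L = \widehat{\OO}_{S,s}$ and
put
\[ \K_X(x) := \K(\widehat{\OO}_{X,x}), \qquad
d(x) := \dim L - \opn{tr.deg}_{k(s)} k(x) . \]
Regard $\K_X(x)$ as a constant sheaf on $\overline{\{x\}}$, placed in
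degree $d(x)$, and let $\K_X := \bigoplus_x \K_X(x)$. For
$f : X \ar Y$, the graded map $\Tr_f : f_* \K_X \ar \K_Y$ is Huang's
trace on $\K_X(x)$ if $x$ is closed in its fiber, and is zero on the
other summands.
\end{dfn}

These maps are functorial. For an open immersion, $\Tr_f$ is the
inclusion of summands. For a closed immersion it identifies $\K_X$ with
the subsheaf of $\K_Y$ killed by the ideal of $X$. The same definitions
apply to a smooth formal embedding $U \subset \mf{U}$, and give an
inclusion $\K_U \subset \K_{\mf{U}}$.

\begin{lem} \label{lem:closed}
Let $R \ar A$ be a surjection of formally smooth local $L$-algebras, and
let $\ul{u} = (u_1, \ldots, u_l)$ be minimal generators of its kernel.
Then $R \cong A[[\ul{u}]]$, and
\[ \Tr\, [\eta; \ul{a}] =
[\dd \ul{u} \wedge \tilde{\eta}; \ul{u}, \ul{\tilde{a}}] . \]
Here $\dd \ul{u} = \dd u_1 \wedge \cdots \wedge \dd u_l$, and a tilde
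denotes any lift to $R$.
\end{lem}

\begin{proof}
Formal smoothness gives a section $A \ar R$. The induced map
$A[[\ul{u}]] \ar R$ is a surjection of regular local rings of equal
dimension, hence an isomorphism. It follows that
$\eta \mapsto \dd \ul{u} \wedge \tilde{\eta}$ is a well defined
isomorphism $\omega_A \cong \omega_R / (\ul{u}) \omega_R$. Changing
$\ul{\tilde{a}}$ multiplies the sequence $(\ul{u}, \ul{\tilde{a}})$ by a
unipotent matrix. So the choice of lifts does not matter, and we lift by
the section.

By functoriality we may assume $l = 1$. Let $\rho : \K(R) \ar \K(A)$ be
the trace of the section. Every element of $\K(R)$ killed by $u$ has the
form $[\dd u \wedge \eta; u, \ul{a}]$, with $\eta$ and $\ul{a}$ coming
from $A$. By Theorem \ref{thm:huang}(3), $\rho$ sends it to
$[\eta; \ul{a}]$. In particular $\rho$ is injective on such elements.
Since $\Tr\, [\eta; \ul{a}]$ is killed by $u$ and
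$\rho \circ \Tr = 1$, the formula follows.
\end{proof}

Now suppose $S = \opn{Spec} \Lambda$ and $U = \opn{Spec} B$. A smooth
formal embedding of $U$ is then affine, say $\opn{Spf} A$, and
$I = \opn{Ker}(A \ar B)$ is an ideal of definition. The module
$\widehat{\Omega}^1_{A / \Lambda}$ is finite projective
(\cite[$0_{\mathrm{IV}}$, 20.4.9]{EGA}); let $n$ be its rank and
$\omega_A$ its top exterior power. The completion of $A$ at a point of
$U$ is a formally smooth local algebra, hence regular. As $I$ lies in
every maximal ideal, $A$ is regular, and Section \ref{sec:cousin}
applies to it.

\begin{lem} \label{lem:common}
Given two smooth formal embeddings $\opn{Spf} A$ and $\opn{Spf} A'$ of
$U$, there is a third one, $\opn{Spf} R$, with surjections $R \ar A$ and
$R \ar A'$ of $\Lambda$-algebras compatible with the maps to $B$. One can
take for $R$ a completion of a polynomial ring over $\Lambda$.
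\end{lem}

\begin{proof}
Choose finitely many elements of $A \times_B A'$. Include lifts of
algebra generators of $B$, and the pairs $(c, 0)$ and $(0, c')$, where
$c$ and $c'$ run over generators of $I$ and $I'$. These define
$\Lambda[\ul{t}] \ar A \times_B A'$. Let $R$ be the completion of
$\Lambda[\ul{t}]$ along $J = \opn{Ker}(\Lambda[\ul{t}] \ar B)$. The map
$R \ar A$ is onto modulo $I$, and $JA = I$, so it is onto by
completeness. The same holds for $A'$.
\end{proof}

It follows that $\dim A_x = n + d(x)$ for $x \in U$. Indeed, for $R$
this is the dimension formula for polynomial rings, and by Lemma
\ref{lem:closed} both sides drop by $l$ on passing to $A$. Hence $d$ is
a codimension function. Together with Lemma \ref{lem:disc}, the maps
$\theta$ now give, for every smooth formal embedding, an identification
of graded sheaves
\begin{equation} \label{eq:ident}
\K_{\mf{U}} \cong \EE \Gd \widehat{\Omega}^n_{\mf{U}/S}[n] .
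\end{equation}
For $\mf{U} = \opn{Spf} A$ the right side is $\Gamma_I C(\omega_A)$,
renumbered.

Recall that a \emph{residual complex} on $X$ is a bounded below complex
with coherent cohomology, whose terms add up to one injective hull of
$k(x)$ for each $x \in X$.

\begin{thm} \label{thm:main}
There is exactly one operator $\delta$ of degree $1$ on $\K_X$ with the
following property.
\begin{enumerate}
\item[\textup{(LE)}] For each open $U \subset X$ and each smooth formal
embedding $U \subset \mf{U}$, the inclusion $\K_X|_U \subset \K_{\mf{U}}$
carries $\delta$ to the coboundary given by \textup{(\ref{eq:ident})}.
\end{enumerate}
The pair $(\K_X, \delta)$ is a residual complex. It is a bounded
dualizing complex if $\dim S < \infty$. The trace of a closed immersion
commutes with $\delta$.
\end{thm}

\begin{proof}
Let $U$ and $S$ be affine, and let $\opn{Spf} A$ be a smooth formal
embedding of $U$. Then $\K_U$ is the part of $\Gamma_I C(\omega_A)$
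killed by $I$, so it is a subcomplex. We claim that its coboundary does
not depend on $A$. By Lemma \ref{lem:common} and the functoriality of
traces, it suffices to show that for a surjection $R \ar A$ of
embeddings, $\Tr : \K_{\opn{Spf} A} \ar \K_{\opn{Spf} R}$ commutes with
each $\delta_{\mf{p}\mf{q}}$. Here $\mf{p}, \mf{q}$ are points of $U$,
and $\mf{q}$ is an immediate specialization of $\mf{p}$.

The kernel of $R_{\mf{q}} \ar A_{\mf{q}}$ is generated by a regular
sequence $\ul{u}$, since both rings are regular. So Lemma
\ref{lem:closed} applies at both points with the same $\ul{u}$. Given
$\alpha$ in the summand at $\mf{p}$, write
$\alpha = [\eta / b; \ul{a}]_{\mf{p}}$ as in Lemma
\ref{lem:fraction}(2). The minimal primes of
$(\ul{u}, \ul{\tilde{a}}) \subset R_{\mf{q}}$ are those of
$(\ul{a}) \subset A_{\mf{q}}$. At each of them other than $\mf{p}$, the
form $\dd \ul{u} \wedge \tilde{\eta}$ lies in
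$(\ul{u}, \ul{\tilde{a}}) \omega_R$. Therefore
\begin{equation} \label{eq:line}
\delta_{\mf{p}\mf{q}} \Tr \alpha
= \delta_{\mf{p}\mf{q}}
[\dd \ul{u} \wedge \tilde{\eta} / \tilde{b}; \ul{u}, \ul{\tilde{a}}]
= [\dd \ul{u} \wedge \tilde{\eta}; \ul{u}, \ul{\tilde{a}}, \tilde{b}]
= \Tr\, [\eta; \ul{a}, b]
= \Tr \delta_{\mf{p}\mf{q}} \alpha .
\end{equation}
This proves the claim. Since (\ref{eq:ident}) is compatible with
restriction to open sets, the local operators glue to a unique $\delta$
satisfying (LE).

The remaining assertions are local, as $X$ is quasi-compact. So let $X$
be closed in $P = \mathbf{A}^N_S$, with $S$ affine. Applying (LE) and
Lemma \ref{lem:disc} to the completion of $P$ along $X$, we get
\[ \K_X = \mathcal{H}om_P(\OO_X, \K_P), \qquad \K_P = C(\omega_P)[N] . \]
Thus $\K_X$ is bounded below, and its cohomology sheaves are the
coherent sheaves $\mathcal{E}xt^i_P(\OO_X, \omega_P)$. So it is
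residual. If $\dim S < \infty$, then $\K_P$ is a bounded dualizing
complex, and hence so is $\K_X$ (\cite[V.2]{RD}). Finally, if $Z$ is
closed in $X$, the same description shows that $\K_Z$ is a subcomplex of
$\K_X$.
\end{proof}

\section{The Trace for $\PP^1$ and for Finite Morphisms}
\label{sec:finite}

\begin{thm} \label{thm:finite}
The trace $\Tr_f : f_* \K_X \ar \K_Y$ of a finite morphism
$f : X \ar Y$ commutes with $\delta$.
\end{thm}

We deduce this from the next proposition, which also drives Section
\ref{sec:compare}. We work with global sections, so that
$\Gamma(X, \K_X) = \bigoplus_x \K_X(x)$.

\begin{prop} \label{prop:P1}
Let $Y$ be smooth over $S$, and let $f : X = \PP^1_Y \ar Y$ be the
projection. Let $F = \bigoplus_{y \in Y} \K_X(\xi_y)$, where $\xi_y$ is
the generic point of the fiber over $y$. Then $\Tr_f$ is a surjective
homomorphism of complexes, and on global sections its kernel is
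$F + \delta F$.
\end{prop}

\begin{proof}
Let $\sigma : Y \ar X$ be the section at infinity. Then
$\Tr_f \Tr_{\sigma} = 1$, so $\Tr_f$ is onto and
$p := 1 - \Tr_{\sigma} \Tr_f$ is a projector onto its kernel. Suppose we
know that this kernel is $F + \delta F$. Then $\Gamma(X, \K_X)$ is the
direct sum of two subcomplexes, namely $F + \delta F$ and the image of
$\Tr_{\sigma}$. On the first $\Tr_f$ is zero, and on the second it is
inverse to the homomorphism of complexes $\Tr_{\sigma}$. So $\Tr_f$
commutes with $\delta$, over $Y$ and likewise over each of its open
sets.

It remains to compute the kernel. Fix $y$, write $\xi = \xi_y$, and let
$G$ be the sum of the $\K_X(x)$ over the closed points $x$ of the fiber.
An immediate specialization of $\xi$ is either such a point or the
generic point of another fiber. Hence on $\K_X(\xi)$ the operator
$\delta$ agrees modulo $F$ with its component
$\partial : \K_X(\xi) \ar G$. Since $\Tr_f F = 0$, it suffices to prove
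that
\begin{equation} \label{eq:fiber}
\partial\, \K_X(\xi) = p\, G .
\end{equation}

Let $A = \OO_{Y,y}$ and $m = \dim A$. Fix a generator $\eta$ of
$\omega_{Y,y}$, and let $\ul{a}$ vary over the systems of parameters of
$A$. Let $t$ be the coordinate on $\PP^1$, and put $u = 1/t$. For each
closed point $x \neq \infty$ of the fiber, choose a monic lift
$q \in A[t]$ of its irreducible polynomial, and let $e = \deg q$.
Consider the following pairs of elements $\alpha \in G$ and
$\beta \in \K_X(\xi)$:
\begin{align*}
\text{(a)} \quad
\alpha &= [t^j \dd t \wedge \eta; q^i, \ul{a}]_x, &
\beta &= [t^j q^{-i} \dd t \wedge \eta; \ul{a}]_{\xi} &&
(i \geq 1,\ 0 \leq j < e), \\
\text{(b)} \quad
\alpha &= [\dd u \wedge \eta; u^i, \ul{a}]_{\infty}, &
\beta &= [u^{-i} \dd u \wedge \eta; \ul{a}]_{\xi} &&
(i \geq 2) .
\end{align*}

By division with remainder, $G$ is spanned over $A$ by the elements
$\alpha$ together with the elements
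$[\dd u \wedge \eta; u, \ul{a}]_{\infty}$. The latter equal
$\Tr_{\sigma} [\eta; \ul{a}]$ by Lemma \ref{lem:closed}, so $p$ kills
them. Thus the elements $p \alpha$ span $p\, G$.

By partial fractions, the functions $t^j q^{-i}$ and the powers $t^k$,
$k \geq 0$, span $k(y)(t)$ over $k(y)$. They therefore span
$\OO_{X,\xi} / (\ul{a})$ over $A$, because $\mf{m}_A$ is nilpotent on
this ring. As $u^{-i} \dd u = -t^{i-2} \dd t$, the elements $\beta$ span
$\K_X(\xi)$. So (\ref{eq:fiber}) will follow from the identity
\[ \partial \beta = (-1)^m p \alpha . \]

To check it, note that at any closed point of the fiber, $\xi$ is the
only minimal prime of $(\ul{a})$. Thus Lemma \ref{lem:fraction}(1)
computes each component of $\partial \beta$. The component is zero
wherever the numerator of $\beta$ is regular. At the point carrying
$\alpha$ it is $(-1)^m \alpha$, the sign coming from moving the last
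denominator to the front. This settles case (b), where
$\Tr_f \alpha = 0$ by Theorem \ref{thm:huang}(3) in the coordinate $u$.

In case (a) there is also the component at infinity. We have
\[ t^j q^{-i} \dd t = - u^{ie - j - 2} v^{-i} \dd u, \qquad
v := u^e q(1/u) \in 1 + u A[u] . \]
If $(i, j) \neq (1, e - 1)$, this form is regular at infinity, and
$\Tr_f \alpha = 0$. If $(i, j) = (1, e - 1)$, then
$\Tr_f \alpha = [\eta; \ul{a}]$, and the component at infinity is
\[ - [\dd u \wedge \eta; \ul{a}, u]
= -(-1)^m \Tr_{\sigma} [\eta; \ul{a}] . \]
In both cases
$\partial \beta = (-1)^m (\alpha - \Tr_{\sigma} \Tr_f \alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:finite}}]
We may assume $Y$ and $S$ are affine. Choose closed immersions
$j : Y \ar Y' = \mathbf{A}^m_S$ and $X \ar \mathbf{A}^n_Y$. Since $f$ is
finite, the resulting immersion $i : X \ar (\PP^1)^n_{Y'}$ is closed.
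Let $g : (\PP^1)^n_{Y'} \ar Y'$ be the projection. Then
$\Tr_j \Tr_f = \Tr_g \Tr_i$ commutes with $\delta$, by Theorem
\ref{thm:main} and Proposition \ref{prop:P1}. As $\Tr_j$ is an injective
homomorphism of complexes, $\Tr_f$ commutes with $\delta$ too.
\end{proof}

\section{The Isomorphism $\K_X \cong \pi^{\triangle} \K_S$}
\label{sec:compare}

Write $\pi_X$ for the structure morphism of $X$. Let
$\cR_X := \pi_X^{\triangle} \K_S$ be the residual complex of \cite{RD},
and let $\RD_f : f_* \cR_X \ar \cR_Y$ be its trace. We use the following
facts from \cite[VI.3--VI.5 and VII.2.1]{RD}; see also
\cite[Chapter 3]{Co}.
\begin{enumerate}
\item[(R1)] $\cR_S = \K_S$. If $X$ is smooth of relative dimension $n$,
then $\cR_X \cong \EE\, \Omega^n_{X/S}[n]$.
\item[(R2)] $\RD_f$ is an $\OO_Y$-linear map of degree $0$, functorial
in $f$. The complexes and traces are compatible with restriction to open
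sets; in particular the trace of an open immersion is the inclusion of
summands.
\item[(R3)] For a closed immersion, $\RD_f$ identifies $\cR_X$ with the
subcomplex of $\cR_Y$ killed by the ideal of $X$.
\item[(R4)] For proper $f$, the map $\RD_f$ is a homomorphism of
complexes.
\end{enumerate}
The proof of the theorem below needs (R4) only for the projections
between products of projective lines.

\begin{thm} \label{thm:compare}
There is a unique family of isomorphisms of complexes
$\zeta_X : \K_X \ar \cR_X$, with $\zeta_S = 1$, such that
\begin{equation} \label{eq:compat}
\RD_f \circ f_*(\zeta_X) = \zeta_Y \circ \Tr_f
\end{equation}
for all morphisms $f : X \ar Y$.
\end{thm}

The proof follows two lemmas. We omit direct images from the notation
when composing maps.

\begin{lem} \label{lem:degree}
Let $D : f_* \K_X \ar \K_Y$ be $\OO_Y$-linear of degree $k \leq 0$. If
$k < 0$, then $D = 0$. If $k = 0$, then $D$ maps $\K_X(x)$ into
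$\K_Y(f(x))$, and kills it unless $x$ is closed in its fiber.
\end{lem}

\begin{proof}
Suppose the component $\K_X(x) \ar \K_Y(y)$ is nonzero. Comparing
supports, $y$ is a specialization of $f(x)$. Hence
\[ d(x) + k = d(y) \geq d(f(x)) \geq d(x) . \]
The first inequality is an equality only if $y = f(x)$, and the second
only if $x$ is closed in its fiber.
\end{proof}

\begin{lem} \label{lem:rigid}
If $D : f_* \K_X \ar \K_Y$ is an $\OO_Y$-linear homomorphism of
complexes and $\Tr_{\pi_Y} D = 0$, then $D = 0$.
\end{lem}

\begin{proof}
Otherwise choose $x$ with $M := D\, \K_X(x) \neq 0$ and with
$\overline{\{x\}}$ minimal. Put $y = f(x)$. Then $M$ is an
$\widehat{\OO}_{Y,y}$-submodule of $\K_Y(y)$. It is killed by
$\Tr_{\pi_Y}$ by hypothesis, and by $\delta$ by minimality.

If $y$ is closed in its fiber over $S$, then Theorem \ref{thm:huang}(1)
shows that $\Tr_{\pi_Y}$ kills no nonzero submodule of $\K_Y(y)$, a
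contradiction. If not, choose an affine open set containing a proper
specialization of $y$, and let $Z$ be the reduced closure of $y$ in it.
The lowest term of $\K_Z$ is the socle $k(y)$ of $\K_Y(y)$, and it lies
in $M$. So it is killed by $\delta$, and is a cohomology module of
$\K_Z$. By Theorem \ref{thm:main}, $k(y)$ is then finite over
$\Gamma(Z, \OO_Z)$. This is impossible, since the latter is a domain
with fraction field $k(y)$ and is not a field.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:compare}}]
Call an isomorphism of complexes $\zeta : \K_X \ar \cR_X$
\emph{normalized} if $\RD_{\pi_X} \zeta = \Tr_{\pi_X}$. The restriction
of a normalized isomorphism to an open set is normalized. Any family as
in the theorem consists of normalized isomorphisms.

\medskip \noindent
Step 1. Suppose $\zeta_X$ and $\zeta_Y$ are normalized, and both $\Tr_f$
and $\RD_f$ are homomorphisms of complexes. By functoriality,
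$D := \Tr_f - \zeta_Y^{-1} \RD_f \zeta_X$ satisfies
$\Tr_{\pi_Y} D = 0$. So (\ref{eq:compat}) holds, by Lemma
\ref{lem:rigid}. Taking $f = 1$, we see that $X$ has at most one
normalized isomorphism.

\medskip \noindent
Step 2. Let $S = \opn{Spec} \Lambda$ and $P = (\PP^1)^n_S$. By (R1) and
(LE) there is some isomorphism of complexes $\zeta : \K_P \ar \cR_P$. By
(R4), $T := \RD_{\pi_P} \zeta$ is a homomorphism of complexes.

Apply Proposition \ref{prop:P1} to the projection
$f : P \ar (\PP^1)^{n-1}_S$. By Lemma \ref{lem:degree}, $T$ kills $F$.
So it kills $F + \delta F$, and factors through $\Tr_f$ as a
homomorphism of complexes. Repeating this argument, we get
$T = c \Tr_{\pi_P}$ for an endomorphism $c$ of the complex $\K_S$.

Now $\K_S$ is an injective resolution of $\OO_S$, and it has no nonzero
homotopies by Lemma \ref{lem:degree}. So its endomorphism ring is
$\Lambda$. For any section $\sigma$ of $\pi_P$, the homomorphism
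$\zeta^{-1} \RD_{\sigma}$ is a right inverse of $T$. Hence $c$ is a unit
of $\Lambda$, and $\zeta_P := c^{-1} \zeta$ is normalized.

\medskip \noindent
Step 3. If $X$ and $S$ are affine, then $X$ is open in a closed
subscheme $Z$ of some $(\PP^1)^n_S$. The isomorphism of Step 2 restricts
to the subcomplexes killed by the ideal of $Z$. By (R3) and
functoriality this gives a normalized isomorphism on $Z$, and so on $X$.
For general $X$ and $S$, the local isomorphisms agree on overlaps by
Step 1. They glue to the unique normalized isomorphism $\zeta_X$. Clearly
$\zeta_S = 1$.

\medskip \noindent
Step 4. The identity (\ref{eq:compat}) is stable under composition. It
holds for open immersions by construction. By Step 1 it holds for closed
immersions, and for the projections
$g : (\PP^1)^{n+m}_S \ar (\PP^1)^m_S$.

For an arbitrary $f$ we may check it on one summand at a time, so we may
assume $X$, $Y$ and $S$ are affine. Embed $Y$ in $\mathbf{A}^m_S$ and $X$
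in $\mathbf{A}^n_Y$. This gives immersions $j : Y \ar (\PP^1)^m_S$ and
$i : X \ar (\PP^1)^{n+m}_S$ with $jf = gi$. So (\ref{eq:compat}) holds
for $jf$ and for $j$. Since $\RD_j$ is injective, it holds for $f$.
\end{proof}

\begin{cor}
For every proper morphism $f : X \ar Y$, the trace $\Tr_f$ is a
homomorphism of complexes.
\end{cor}

\begin{proof}
Combine (\ref{eq:compat}) with (R4).
\end{proof}

\end{document}
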